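\documentclass[11pt,runningheads]{llncs}
\usepackage{fullpage,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\newcommand{\vecb}{\mathbf{b}}
\newcommand{\vecc}{\mathbf{c}}
\newcommand{\Plo}{\underline{P}}
\newcommand{\Phigh}{\overline{P}}
\newcommand{\smax}{s_{\max}}

\title{Tight Price Guarantees in Energy Markets:\\ The Worst of Pay-as-Bid vs the Best of Pay-as-Clear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Electricity can be procured by paying each accepted producer her own bid (Pay-as-Bid, PB) or the highest accepted bid (Pay-as-Clear, PC). Caragiannis, Jiang, and Skoulakis showed that the worst Nash equilibrium of PB is never more expensive than the worst one of PC. We show that it is also within a factor of two of the \emph{best} one, provided that nobody bids below cost under PC. More precisely, if $\Plo$ and $\Phigh$ are these best and worst prices of PC, measured in bid increments, then every mixed Nash equilibrium of PB has price at most $2\Plo-\Plo^2/\Phigh+5$. The bound is optimal up to the additive constant for all integers $1\le\Plo<\Phigh$. When no producer can cover more than a fraction $s$ of the demand, the factor two can be replaced by $1/(1-s)$, which is optimal to first order in $s$. We then turn to learning producers. The worst-case ranking extends to correlated equilibria and, up to one increment, to mean-based algorithms such as Hedge. The factor two does not extend to correlated equilibria, and for coarse correlated equilibria the ranking itself can be reversed by an unbounded factor.
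\end{abstract}

\section{Introduction}
The operator of an electricity market covers the demand by collecting a bid from every producer and buying from the cheapest bidders first. It must then decide what to pay them. Pay-as-Clear (PC) pays the highest accepted bid for all the energy, while Pay-as-Bid (PB) pays every producer what she asked for. Producers bid differently under the two rules, and which rule is cheaper has been debated for decades~\cite{KCPT01,FHH06}.

Caragiannis, Jiang, and Skoulakis~\cite{CJS25} studied this question for any number of producers with arbitrary costs and capacities. Their main theorem is that PB \emph{weakly dominates} PC: in every market, the worst mixed Nash equilibrium (NE) of PB costs at most as much as the worst NE of PC. They also showed that \emph{strong} dominance, where the worst NE of PB is compared with the best NE of PC, is impossible. The best and worst prices of PC can be arbitrarily far apart. Weak dominance therefore says little about a market that has settled in a good equilibrium of PC.

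\begin{question}\label{q:1}
How much more can an equilibrium of PB cost than the best equilibrium of PC?
\end{question}

Producers meet every day, and they may learn their bids instead of computing an equilibrium. In the simulations of~\cite{CJS25}, the Hedge algorithm leads to lower prices under PB. Price guarantees for no-regret learners are left there as an open problem.

\begin{question}\label{q:2}
For which kinds of learning does PB keep its advantage over PC?
\end{question}

\subsection{Our Contribution}
Let $\Phigh$ be the price of the worst NE of PC, and let $\Plo$ be the price of its best NE in which nobody bids below cost. Bids are integers, so additive constants below are measured in bid increments.

Our main result answers Question~\ref{q:1}: \emph{PB strongly dominates PC up to a factor of two, and two is optimal}. In fact, we determine the whole trade-off. Theorem~\ref{t:main} bounds the price of every NE of PB by
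\[
2\Plo-\frac{\Plo^2}{\Phigh}+5\;=\;\Phigh-\frac{(\Phigh-\Plo)^2}{\Phigh}+5 ,
\]
and Theorem~\ref{t:tight} matches this up to the additive constant. No assumption is made on costs or capacities. Theorem~\ref{t:main} also gives the factor $1/(1-\smax)$, where $\smax$ is the largest share of the demand that one producer can cover. In markets with small producers, strong dominance thus holds almost exactly.

The answer to Question~\ref{q:2} depends on the kind of learning. Under no swap regret, that is, in correlated equilibria, PB never pays more than $\Phigh$, but its price can come arbitrarily close to $\Phigh-1$ however small $\Plo$ is (Theorem~\ref{t:ce}). Mean-based learners, including Hedge, pay at most $\Phigh+1$ in all but a vanishing fraction of the rounds (Theorem~\ref{t:hedge}). Under no external regret alone, weak dominance is false (Theorem~\ref{t:cce}).

\subsection{Related Work}
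Kahn et al.~\cite{KCPT01} argue that moving from PC to PB would not lower prices. Fabra et al.~\cite{FHH06} compare the two rules for two producers and find lower payments under PB. Equilibria of PC in which one producer sets a high price while the others bid low go back to von der Fehr and Harbord~\cite{FH93}.

The closest work is~\cite{CJS25}, whose model we use. Besides weak dominance (their Theorem~2), the authors locate the equilibrium bids of PB in an interval (their Theorem~5). They prove a strict improvement under three additional hypotheses (their Theorem~6), with a bound that still grows linearly in the upper end of that interval. We take two ideas from their analysis: a lower bound for PC based on what a producer can secure against truthful rivals, and the study of the last producer who sells. Our proofs do not rely on their results.

PB is a Bertrand--Edgeworth game with inelastic demand. The equilibria of such games are intricate beyond duopoly, even with equal costs. Hirata~\cite{H08} shows that there may be a continuum of them and that the smallest firm may earn the most per unit of capacity; see also De Francesco and Salvadori~\cite{DS22}. We bound prices without computing the equilibria.

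Learning in pricing games has been analyzed mostly without capacities. There, correlated equilibria keep prices competitive~\cite{JS15,MLJR26}, while coarse correlated equilibria do not~\cite{NP10,FLN16,MLJR26}. The PB half of Theorem~\ref{t:cce} adapts the construction in the latter papers. Pavlov~\cite{P23} shows that correlation can raise the bidders' payoffs in all-pay auctions. Mean-based algorithms were introduced by Braverman et al.~\cite{BMSW18}. Their analyses in~\cite{DHLZ22,BDO24,NZ26} eliminate dominated bids one after the other. Theorem~\ref{t:hedge} follows this pattern, but has to deal with expensive producers who rarely sell and whose high bids are not strictly dominated.

\section{Preliminaries}
An \emph{energy market} has producers $1,\dots,n$ and one unit of demand. Producer $i$ has supply $s_i\in(0,1]$ and marginal cost $c_i\in[M]:=\{0,1,\dots,M\}$, where $M\ge1$. We write $s(A)=\sum_{j\in A}s_j$ and $\smax=\max_i s_i$. A set $A$ \emph{covers} the demand if $s(A)\ge1$, and we assume that the set of all producers does.

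Each producer submits a bid $b_i\in[M]$. A \emph{position} is a pair $(v,i)$ of a bid and a producer. Positions are ordered lexicographically by $\prec$, so ties favor lower indices. At the profile $\vecb$, producer $i$ sells
\[
x_i(\vecb)=\min\Big\{s_i,\ \big(1-s(\{j:(b_j,j)\prec(b_i,i)\})\big)^+\Big\}.
\]
We say that she, or her position, \emph{sells} if $x_i(\vecb)>0$. The last producer who sells is \emph{pivotal}, and her bid is the \emph{clearing price} $q(\vecb)$. Per unit, producer $i$ is paid $b_i$ under PB and $q(\vecb)$ under PC. The \emph{unit price} $p(\vecb)$ is the total payment, and $p(\mu)$ is its expectation under a distribution $\mu$.

Let $Y(v)$ be the total supply of the producers who bid at most $v$. Subscripts, as in $Y_{-j}(v)$, indicate producers who are left out of this sum. The energy bought from bids above $v$ is $(1-Y(v))^+$, so under PB
\begin{equation}\label{eq:layer}
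p(\vecb)=\sum_{v=0}^{M-1}(1-Y(v))^+ .
\end{equation}

\subsection{From Mechanisms to Games}
The utility of producer $i$ is her payment minus $c_i\,x_i(\vecb)$. Under both mechanisms, a bid $v\ge c_i$ yields at least $(v-c_i)\,x_i(v,\vecb_{-i})\ge0$.

\begin{definition}[equilibria]
A distribution $\mu$ over profiles is a \emph{coarse correlated equilibrium} (CCE) if no producer gains in expectation by switching to a fixed bid. It is a \emph{correlated equilibrium} (CE) if this remains true conditionally on her own bid. A \emph{mixed NE} is a CE in which the bids are independent. An equilibrium is \emph{cost-respecting} if $b_i\ge c_i$ for all $i$ with probability one.
\end{definition}

A bid below $c_i$ is weakly dominated by $c_i$. Indeed, it can be profitable only under PC with a clearing price above $c_i$, and then bidding $c_i$ has the same outcome. Hence cost-respecting mixed NE exist.

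\begin{definition}[benchmarks]
$\Phigh$ is the highest unit price of a mixed NE of PC, and $\Plo$ is the lowest unit price of a cost-respecting mixed NE of PC.
\end{definition}

\begin{remark}
The benchmark $\Phigh$ is the one in the definition of weak dominance in~\cite{CJS25}. The restriction in $\Plo$ is used implicitly in the lower bounds of that paper, and Question~\ref{q:1} needs it. With two producers of supply $1$ and costs $0$ and $c$, the two mechanisms are the same game, and both $(0,0)$ and $(c,c)$ are equilibria. We never restrict the equilibria of PB.
\end{remark}

\section{Overview of Technical Results}
We begin with the comparison of Nash equilibria.

\begin{theorem}\label{t:main}
In every energy market, every mixed NE $\sigma$ of Pay-as-Bid satisfies
\[
p(\sigma)\le 2\Plo-\frac{\Plo^2}{\Phigh}+5
\qquad\text{and, if }\smax<1,\qquad
p(\sigma)\le\frac{\Plo+4}{1-\smax}.
\]
\end{theorem}

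\begin{theorem}\label{t:tight}
For all integers $1\le L<H$ and $m\ge1$ and every $\varepsilon>0$, there is a market with $\Plo=L$, $\Phigh=H$, and $\smax\le1/m$ in which every mixed NE of Pay-as-Bid has unit price at least
\[
L+\frac1m\Big(1-\frac LH\Big)(L-1)-\varepsilon .
\]
\end{theorem}

For $m=1$ and small $\varepsilon$ this exceeds $2L-L^2/H-1$, so the first bound of Theorem~\ref{t:main} is tight within six increments. As $L$ and $H/L$ grow, the ratio to $\Plo$ tends to $1+1/m$, while the second bound gives $1+1/m+O(1/m^2)$. Some additive term is necessary: for two producers with supply $1$ and cost $0$ we have $\Plo=0$, and $(1,1)$ is an NE of PB.

Our next result extends weak dominance to correlated equilibria and shows that Theorem~\ref{t:main} does not extend to them.

\begin{theorem}\label{t:ce}
(a) In every CE $\mu$ of Pay-as-Bid, no energy is bought at a price above $\Phigh$. If $\Phigh\ge\Plo+2$, then $p(\mu)<\Phigh$.

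(b) For all integers $1\le L\le H-2$ and every $\varepsilon>0$, there is a market with $\Plo=L$, $\Phigh=H$, and $\smax\le\varepsilon$ in which Pay-as-Bid has a cost-respecting CE of unit price at least $H-1-\varepsilon$.
\end{theorem}

The last two results concern weaker forms of learning. Mean-based algorithms are defined in Section~\ref{s:learn}.

\begin{theorem}\label{t:hedge}
Suppose that all producers play Pay-as-Bid for $T$ rounds using $\gamma$-mean-based algorithms. The expected number of rounds with clearing price above $\Phigh+1$ is $O(1+\gamma T)$, where the constant depends only on the market.
\end{theorem}

\begin{theorem}\label{t:cce}
Let $d\ge2$ be an integer and $M\ge2e^d$. In the market with $dM$ producers of cost $0$ and supply $1/M$, Pay-as-Bid has a CCE of unit price at least $d(e^{-d}M-2)$, while every CCE of Pay-as-Clear has unit price at most $2(eM)^{1/d}$.
\end{theorem}

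For $d=\lceil\sqrt{\ln M}\rceil$, these two prices are $M^{1-o(1)}$ and $M^{o(1)}$.

\subsection{Pay-as-Clear vs Pay-as-Bid}
Two notions connect the mechanisms. The first is a variant of the threshold $\max_i b_i^{\mathrm L}$ of~\cite{CJS25}.

\begin{definition}
Let
\[
\Lambda=\max\Big\{c_i+(v-c_i)\,\frac{x_i(v,\vecc_{-i})}{s_i}\ :\ 1\le i\le n,\ c_i\le v\le M,\ x_i(v,\vecc_{-i})>0\Big\}.
\]
Let $c_j^+=\min\{c_j+1,M\}$ and $N(v,i)=\{j\ne i:(c_j^+,j)\prec(v,i)\}$. The position $(v,i)$ is \emph{open} if $v\ge c_i$ and $N(v,i)$ does not cover the demand.
\end{definition}

Choosing the pivotal producer of $\vecc$ and $v=c_i$ shows that $\Lambda\ge q(\vecc)$. The smallest of the positions $(c_j^+,j)$ is open, so the last open position exists and has a positive bid.

\begin{theorem}\label{t:PC}
Every cost-respecting CCE of Pay-as-Clear has unit price at least $\Lambda$. Moreover, $\Phigh$ equals the bid of the last open position and is attained by a pure NE. No CE of either mechanism pays more than $\Phigh$ for any unit of energy.
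\end{theorem}

\begin{theorem}\label{t:PB}
Let $\sigma$ be a mixed NE of Pay-as-Bid, and let $t$ be the highest price that it pays with positive probability. If $t>\Lambda+4$, then
\begin{enumerate}
\item[(a)] $p(\sigma)\le2\Lambda-\Lambda^2/t+5$, and
\item[(b)] $p(\sigma)\le(\Lambda+4)/(1-\smax)$ whenever $\smax<1$.
\end{enumerate}
\end{theorem}

These two statements imply Theorem~\ref{t:main}. By Theorem~\ref{t:PC}, $\Lambda\le\Plo\le\Phigh$ and $t\le\Phigh$. If $t\le\Lambda+4$, then $p(\sigma)\le\Plo+4$ and both bounds hold. Otherwise we apply Theorem~\ref{t:PB} and use that $2y-y^2/\Phigh$ increases on $[0,\Phigh]$. The same argument works with $\Plo$ replaced by the price of the best cost-respecting CCE of PC. Part~(a) can also be combined with any sharper bound on $t$, such as Theorem~5 of~\cite{CJS25}.

\begin{example}
One of the markets simulated in~\cite{CJS25} has $M=800$ and four producers with cost $0$ and supply $0.3$. Here $\Phigh=800$, which is all that weak dominance guarantees. Since $\Lambda=800/3$, Theorem~\ref{t:PB} shows that every NE of PB has unit price below $387$.
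\end{example}

Sections~\ref{s:PC} and~\ref{s:PB} analyze the two mechanisms, and Section~\ref{s:learn} treats learning. The proofs that are only outlined there are given in full in the appendix.

\section{Analyzing Pay-as-Clear}\label{s:PC}
The \emph{top position} of a distribution is the last position that sells in some profile of its support. The following lemma applies to both mechanisms.

\begin{lemma}\label{l:top}
Let $(t,k)$ be the top position of a CE of PB or PC. In every profile of the support in which $(t,k)$ sells, all producers in $N(t,k)$ precede it. Moreover, $(t,k)$ is open.
\end{lemma}
\begin{proof}
Let $(t,k)$ sell in the profile $\vecb$ of the support, and suppose that some $j\in N(t,k)$ has $(b_j,j)\succ(t,k)$. Then $c_j<M$, so $c_j^+=c_j+1$. The position $(b_j,j)$ never sells, so the utility of $j$ conditional on bidding $b_j$ is $0$. The bid $c_j+1$ never gives negative utility. Against $\vecb_{-j}$ it gives positive utility, because everyone who precedes $(c_j+1,j)$ also precedes $(t,k)$. This contradicts the equilibrium condition.

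Since $(t,k)$ sells after all of $N(t,k)$, we have $s(N(t,k))<1$. Whenever $(t,k)$ sells, it is pivotal and is paid $t$. Thus $t\ge c_k$, as otherwise $k$ would prefer to bid $c_k$.\qed
\end{proof}

Conversely, PC sustains the last open position in a pure NE. Its owner sets the price, and cheaper producers bid zero, so that they cannot be undercut. None of them can raise the price, since no later position is open. Appendix~\ref{a:PC} gives the details and completes the proof of Theorem~\ref{t:PC}.

\section{Analyzing Pay-as-Bid}\label{s:PB}
By~\eqref{eq:layer}, the unit price of PB is the sum over $v$ of
\[
W(v):=\Ex\big[(1-Y(v))^+\big].
\]
We will show that $W(v)$ decays like $(\Lambda/v)^2$. The first step is that the owner of the top position earns little more than she could secure against truthful rivals.

\begin{lemma}\label{l:owner}
Let $(t,k)$ be the top position of a CE of PB, with $t>\Lambda+1$, and let $r=x_k(t-1,\vecc_{-k})$. Then $c_k<t$, producer $k$ sells at most $r$ whenever she bids $t$, and $(t-1-c_k)\,r\le s_k(\Lambda-c_k)$.
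\end{lemma}
\begin{proof}
If $(c_j,j)\prec(t-1,k)$ and $j\ne k$, then $j\in N(t,k)$. Hence $r\ge\min\{s_k,1-s(N(t,k))\}$. By Lemma~\ref{l:top}, the right-hand side is positive and bounds what $k$ sells at bid $t$. If $c_k=t$, then all producers of cost at most $t-2$ belong to $N(t,k)$ and do not cover the demand. This gives $\Lambda\ge q(\vecc)\ge t-1$, a contradiction. So $c_k\le t-1$, and the last claim follows from the definition of $\Lambda$.\qed
\end{proof}

Define the \emph{fill rate} of producer $j$ at $v$ as
\[
f_j(v):=\Ex\Big[\min\big\{1,\ (1-Y_{-j}(v))^+/s_j\big\}\Big].
\]
It is the expected fraction of her supply that she would sell by bidding $v$ and losing all ties. The next lemma is the core of the proof. It bounds $W$ by a \emph{product} of two fill rates, regardless of the number and the sizes of the producers.

\begin{lemma}\label{l:product}
Suppose that bids are independent and that only producers in a set $K$ can bid at most $v$. Let $k\in J\subseteq K$ with $s(K\setminus\{k\})\le1<s(J)$. Then
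\[
W(v)\le f_k(v)\cdot\max_{j\in J\setminus\{k\}}f_j(v).
\]
\end{lemma}
\begin{proof}
We omit the argument $v$. Let $G=\Pr[b_k>v]$, $Z=1-Y_{-k}\in[0,1]$, and $w=(Z-s_k)^+$. By independence,
\begin{equation}\label{eq:W}
W=G\,\Ex[Z]+(1-G)\,\Ex[w].
\end{equation}
Since $Z\le\min\{1,Z/s_k\}$, we have $\Ex[Z]\le f_k$.

Let $j\in J\setminus\{k\}$. If $b_k>v$, then $Y_{-j}\le s(K\setminus\{j,k\})\le1-s_j$. Therefore
\begin{equation}\label{eq:fj}
f_j=G+(1-G)\,z_j,\qquad\text{where }z_j=\Ex\Big[\min\big\{1,\ (1-s_k-Y_{-j,-k})^+/s_j\big\}\Big].
\end{equation}

Let $A$ be the random set of producers in $J\setminus\{k\}$ who bid above $v$. From $s(J)>1$ we get $w\le s(A)$, and from $s(K\setminus\{k\})\le1$ we get $s(A)\le Z$. For $j\in A$ we have $Y_{-k}=Y_{-j,-k}$. Consequently,
\[
w\le\sum_{j\in A}\min\{s_j,w\}=\sum_{j\in J\setminus\{k\}}\mathbf 1[b_j>v]\cdot\min\big\{s_j,\ (1-s_k-Y_{-j,-k})^+\big\}.
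\]
The two factors of each term are independent. With $z=\max_j z_j$, this gives
\[
\Ex[w]\le z\,\Ex[s(A)]\le z\,\Ex[Z].
\]
Substituting in~\eqref{eq:W} yields $W\le(G+(1-G)z)\,\Ex[Z]$, and~\eqref{eq:fj} completes the proof.\qed
\end{proof}

It remains to find a set $J$, with supply above the demand, whose members all have small fill rates.

\begin{proof}[of Theorem~\ref{t:PB}(a)]
Let $(t,k)$ be the top position of $\sigma$. Let $u_j\ge0$ be the expected utility of producer $j$, and put $\lambda_j=c_j+u_j/s_j$. The equilibrium condition gives
\begin{equation}\label{eq:dev}
(v-c_j)\,s_j f_j(v)\le u_j,\qquad\text{and hence}\qquad v f_j(v)\le\lambda_j\qquad\text{for all }v\in[M].
\end{equation}
By Lemma~\ref{l:owner}, $u_k\le(t-c_k)\,r\le s_k(\Lambda-c_k)+s_k$, so $\lambda_k\le\Lambda+1$. Put
\[
\ell=\lfloor\lambda_k\rfloor+1\le\Lambda+2<t-2 .
\]

Let $K=\{j:c_j\le t-2\}$. It contains $k$, because $c_k\le\lambda_k$. Since $K\setminus\{k\}\subseteq N(t,k)$, we have $s(K\setminus\{k\})<1$. Take a profile of the support in which $(t,k)$ sells. Against it, any producer would sell by bidding at most $t-1$. By independence, every such bid therefore sells with positive probability. This has two consequences. First, $u_j>0$ for all $j\in K$. Second, a bid $v\le t-2$ in the support of $\sigma_j$ satisfies $v\ge c_j$, so only members of $K$ use such bids.

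Let $J\subseteq K$ consist of $k$ and all producers who bid at most $\ell$ with positive probability. A bid $v$ with $c_j\le v\le\ell$ earns at most $s_j(\ell-c_j)$, so $\lambda_j\le\ell$ for all $j\in J$. Moreover, $s(J)>1$. Otherwise $f_k(\ell)=1$, and~\eqref{eq:dev} would give $\ell\le\lambda_k$.

Put $\alpha=\Lambda+3/2$. Lemma~\ref{l:product} and~\eqref{eq:dev} show that
\[
W(v)\le\frac{\lambda_k\,\ell}{v^2}\le\frac{\alpha^2}{v^2}\qquad\text{for }1\le v\le t-2 .
\]
Also $W(v)\le1$ for all $v$, and $W(v)=0$ for $v\ge t$. Thus
\[
p(\sigma)\le2+\sum_{v=1}^{t-2}\min\Big\{1,\frac{\alpha^2}{v^2}\Big\}
\le2+\int_0^t\min\Big\{1,\frac{\alpha^2}{y^2}\Big\}\,dy
=2+2\alpha-\frac{\alpha^2}{t}\le2\Lambda-\frac{\Lambda^2}{t}+5 .
\]
\qed
\end{proof}

Part~(b) is proved in Appendix~\ref{a:share} by adding up revenues. The producers in $J$ receive about $\Lambda$ per unit of supply at most. The other members of $K$ may receive more, as in~\cite{H08}, but only by a factor of $1/(1-\smax)$, and their total supply is below $\smax$.

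The markets of Theorem~\ref{t:tight} are constructed in Appendix~\ref{a:tight}. Under PB, each large producer can secure $L$ per unit of supply by bidding the cap, and a smaller producer gets almost as much by undercutting them. The operator thus pays about $L$ for every unit of supply, including the excess supply.

\section{Learning Dynamics}\label{s:learn}
If all producers have vanishing swap regret, every limit point of the empirical distribution of play is a CE (see, e.g.,~\cite{HM00}). By Theorem~\ref{t:ce}(a), the clearing price of PB then exceeds $\Phigh$ in a vanishing fraction of the rounds. Part~(b) shows how correlation defeats the factor two. The producers coordinate on a common bid, and a randomly chosen one bids one increment more and absorbs the excess supply. When there are many producers, each of them is chosen so rarely that undercutting does not pay. Both parts are proved in Appendix~\ref{a:ce}.

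Vanishing external regret only guarantees a CCE. Under PB, a common random price can then be sustained, since no fixed bid can follow it. Under PC, a producer can follow it simply by bidding low. This is the source of the reversal in Theorem~\ref{t:cce}, which is proved in Appendix~\ref{a:cce}.

A guarantee for Hedge must therefore use more than its regret. In a run of $T$ rounds, let $V_j(v)$ be the utility that producer $j$ would have accumulated so far by always bidding $v$ against the actual bids of the others. A bid $v$ is \emph{trailing} if $V_j(v)<\max_{v'}V_j(v')-\gamma T$. An algorithm is \emph{$\gamma$-mean-based}~\cite{BMSW18} if, in every round, it plays each trailing bid with probability at most $\gamma$. Hedge plays $v$ with probability proportional to $\exp(V_j(v)/\sqrt T)$, so for $T\ge3$ it qualifies with $\gamma=\ln T/\sqrt T$. By Theorem~\ref{t:hedge}, proved in Appendix~\ref{a:hedge}, its expected time-average price under PB is at most $\Phigh+1+O(\log T/\sqrt T)$.

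\section{Conclusion}
Moving from PC to PB can at most double the equilibrium price, up to an additive constant, and the possible loss vanishes as the producers become small. The worst-case advantage of PB survives no-swap-regret and mean-based learning, but not arbitrary no-regret learning.

Some gaps remain. The best additive constant in the first bound of Theorem~\ref{t:main} lies between $1$ and $5$, and we know the optimal factor as a function of $\smax$ only to first order. It would be most interesting to decide whether Hedge obeys a bound in terms of $\Plo$.

\appendix

\section{Proof of Theorem~\ref{t:PC}}\label{a:PC}
Consider a cost-respecting CCE $\mu$ of PC, and let $i$ and $v$ attain $\Lambda$. Producer $i$ sells at $\vecc$, so $q(\vecb)\ge q(\vecc)\ge c_i$ throughout the support. Her expected utility is thus at most $s_i(p(\mu)-c_i)$. Since $\vecb_{-i}\ge\vecc_{-i}$, bidding $v$ gives her at least $(v-c_i)\,x_i(v,\vecc_{-i})=s_i(\Lambda-c_i)$. Hence $p(\mu)\ge\Lambda$.

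Now let $(t,k)$ be the last open position, and recall that $t\ge1$. By Lemma~\ref{l:top}, no CE of either mechanism pays more than $t$. It remains to construct a pure NE of PC with price $t$.

Write $N=N(t,k)$. The set $N\cup\{k\}$ covers the demand. Otherwise, let $j$ be the producer outside this set with the smallest position $(c_j^+,j)$. Then $N(c_j^+,j)\subseteq N\cup\{k\}$, so $(c_j^+,j)$ would be an open position after $(t,k)$.

Let $S$ be a maximal set with $N\subseteq S\subseteq N\cup\{j\ne k:c_j<t\}$ and $s(S)<1$. Let the members of $S$ bid $0$, let $k$ bid $t$, and let every other producer $j$ bid $c_j^+$, which places her after $(t,k)$. Then $k$ is pivotal and the price is $t$. All utilities are nonnegative, as the costs in $S\cup\{k\}$ are at most $t$. We check all deviations.
\begin{itemize}
\item A producer $j\in S\cup\{k\}$ moves to $(v,j)\succ(t,k)$. All of $N(v,j)$ then precedes her. Since $v\ge c_j$ and $(v,j)$ is not open, she sells nothing.
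\item A producer in $S$ stays before $(t,k)$. The outcome does not change.
\item Producer $k$ lowers her bid. She sells the same amount at a lower price, or the price drops to $0$.
\item A producer $j\notin S\cup\{k\}$ deviates. To sell she must move before $(t,k)$, and the price is then at most $t$. This does not help if $c_j\ge t$. If $c_j<t$, then $j\notin N$ means that her new bid is at most $c_j$. By the maximality of $S$, the set $S\cup\{j\}$ covers the demand, so the price drops to at most $c_j$.
\end{itemize}
No deviation is profitable, and so $\Phigh=t$.\qed

\section{Proof of Theorem~\ref{t:PB}(b)}\label{a:share}
We keep the notation and the facts from the proof of part~(a). Let $\xi=s(K)-1$, so that $0<\xi<s_k\le\smax$. Let $\Pi(v)=\Pr[Y(v)<1]$. In the first two steps, $0\le v\le t-2$.

\paragraph{Step 1: $v\,\Pi(v)\le\ell/(1-\xi)$.}
Fix a profile with $w:=1-Y(v)>0$, and let $A=\{j\in J:b_j>v\}$. Then $s(A)\le s(K)-Y(v)=\xi+w$. The quantity $\min\{s_j,(1-Y_{-j}(v))^+\}$ equals $s_j$ for $j\in J\setminus A$, and $\min\{s_j,w\}$ for $j\in A$. Its sum over $J$ is therefore at least
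\[
s(J)-s(A)+\min\{s(A),w\}\ge s(J)-\xi\ge(1-\xi)\,s(J).
\]
Taking expectations gives $(1-\xi)\,s(J)\,\Pi(v)\le\sum_{j\in J}s_jf_j(v)$. The claim follows because $vf_j(v)\le\ell$ on $J$.

\paragraph{Step 2: $vf_j(v)\le\ell/(1-\xi)+1$ for $j\in K\setminus J$.}
Let $v_0$ be the lowest bid in the support of $\sigma_j$. As $u_j>0$, we have $v_0>c_j$. If $v<v_0$, then $Y_{-j}(v)=Y(v)$, so $f_j(v)\le\Pi(v)$ and Step~1 applies. Suppose that $v\ge v_0$. The bid $v_0$ sells only if $Y(v_0-1)<1$, so $u_j\le(v_0-c_j)\,s_j\,\Pi(v_0-1)$. By~\eqref{eq:dev},
\[
f_j(v)\le\frac{v_0-c_j}{v-c_j}\,\Pi(v_0-1)\le\frac{v_0}{v}\,\Pi(v_0-1).
\]
Hence $vf_j(v)\le(v_0-1)\,\Pi(v_0-1)+1$, and Step~1 applies again.

\paragraph{Step 3: adding up the revenues.}
Run PB among the producers of $K$ only, with the truncated bids $\hat b_j=\min\{b_j,t-1\}$. This leaves $Y(v)$ unchanged for $v\le t-2$, and $K$ covers the demand. By~\eqref{eq:layer}, the total payment falls by at most $1$.

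If $\hat b_j=v\ge1$, producer $j$ sells at most $\min\{s_j,(1-Y_{-j}(v-1))^+\}$. By independence, her conditional expected revenue is at most
\[
s_j\,v\,f_j(v-1)\le s_j\big((v-1)f_j(v-1)+1\big).
\]
This is at most $s_j(\ell+1)$ for $j\in J$, and at most $s_j(\ell/(1-\xi)+2)$ for $j\in K\setminus J$. Since $s(J)>1$ and $s(K)=1+\xi$, we obtain
\[
p(\sigma)\le1+(\ell+1)+\xi\Big(\frac{\ell}{1-\xi}+2\Big)=\frac{\ell}{1-\xi}+2+2\xi\le\frac{\ell+2}{1-\xi}\le\frac{\Lambda+4}{1-\smax}.
\]
\qed

\section{Proof of Theorem~\ref{t:tight}}\label{a:tight}
Let $M=H$, $\rho=L/H$, and $s=(1-\delta)/m$, where $\delta>0$ is small enough that $\delta\le(1-\rho)s$. There are $n=m+2$ producers.
\begin{itemize}
\item The $m$ \emph{large} producers $1,\dots,m-1$ and $n$ have cost $0$ and supply $s$.
\item The \emph{small} producer $m$ has cost $0$ and supply $(1-\rho)s$.
\item The \emph{small} producer $m+1$ has cost $L$ and supply $\delta$.
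\end{itemize}
The total supply is $1+(1-\rho)s$. If a large producer is last in the order, she sells $\rho s$ and everyone else sells her whole supply. If a small producer is last, she sells nothing.

\paragraph{Pay-as-Clear.}
The position $(H,n)$ is open, so $\Phigh=H$. The choice $i=n$, $v=H$ shows that $\Lambda\ge L$. Now let the large producers bid $0$ and the small ones bid $L$. Producer $m$ sells $\delta$, and the price is $L$. A producer who deviates above $L$ becomes last, and any other deviation keeps the price at most $L$. So a large producer cannot exceed her utility $sL=\rho sH$, and producer $m+1$ cannot make a profit. Producer $m$ sells more than $\delta$ only by bidding $0$, which makes the price $0$. The profile is thus a cost-respecting NE, and $\Plo=L$.

\paragraph{Pay-as-Bid.}
Consider any mixed NE. A large producer earns at least $\rho sH=sL$ by bidding $H$, so she never bids below $L$. Producer $m$ can therefore sell her whole supply by bidding $L-1$. The unit price is at least the sum of the utilities of these producers, which is at least
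\[
msL+(1-\rho)s(L-1)=(1-\delta)\Big(L+\frac1m\Big(1-\frac LH\Big)(L-1)\Big).
\]
Taking $\delta$ small proves the theorem.\qed

\section{Proof of Theorem~\ref{t:ce}}\label{a:ce}
\paragraph{Part (a).}
The first claim is contained in Theorem~\ref{t:PC}. Suppose that $p(\mu)=\Phigh\ge\Plo+2$. Then the top position $(t,k)$ has $t=\Phigh\ge\Lambda+2$, and nobody ever bids below $t$. So $k$ would sell her whole supply by bidding $t-1$. Let $r$ be as in Lemma~\ref{l:owner}, and put $g=t-c_k\ge1$. The equilibrium condition at the bid $t$ gives $gr\ge(g-1)s_k$. By Lemma~\ref{l:owner},
\[
\Lambda-c_k\ge\frac{(g-1)\,r}{s_k}\ge\frac{(g-1)^2}{g}>g-2 .
\]
Hence $t<\Lambda+2$, a contradiction.

\paragraph{Part (b).}
We use the market of Appendix~\ref{a:tight}, with $m-1\ge H^3R$ for a parameter $R\ge H^4$. For $L<v\le H$, let $d_v=(1-\rho)v-1$. Since $1\le L\le H-2$, we have $0<d_v<H$. Put $a_H=1$, $a_{H-1}=R$, and $a_v=H^4$ for $L<v<H-1$. The distribution $\mu$ is proportional to the following weights.
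\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
profile & bids & weight\\ \hline
$A_v$\ \ $(L<v\le H)$ & everyone bids $v$ & $a_v$\\
$B_{v,j}$\ \ $(L<v<H,\ 1\le j<m)$ & $j$ bids $v+1$, the others bid $v$ & $d_va_v/(m-1)$\\
$C$ & $n$ bids $H$, the others bid $L+1$ & $H^2$
\end{tabular}
\end{center}
All bids exceed all costs. In each profile a large producer is last, so she sells the fraction $\rho$ of her supply and everyone else sells everything. We verify the equilibrium conditions, measuring utilities per unit of supply and summing them with the above weights.

\smallskip\noindent\emph{Producer $n$, bidding $v<H$.}
She is last in $A_v$ and sells everything in the profiles $B_{v,j}$. These profiles have total weight $(1+d_v)a_v$, and her utility is
\[
v(\rho+d_v)\,a_v=(v-1)(1+d_v)\,a_v .
\]
She thus earns $v-1$ on average, which no lower bid can beat. A higher bid makes her last in all these profiles, and earns at most $\rho H=L\le v-1$.

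\smallskip\noindent\emph{Producer $n$, bidding $H$.}
The profiles are $A_H$ and $C$. She earns $L$ in each, for a total of $L(1+H^2)$, which no bid of at most $L$ can beat. A bid between $L+1$ and $H-1$ leaves her last in $C$, and yields at most $(H-1)(1+\rho H^2)\le LH^2$.

\smallskip\noindent\emph{A small producer, bidding $v$.}
She always sells everything, so a lower bid does not help. A higher bid makes her last in $A_v$ and in every $B_{v,j}$, because $j<m$. She then loses at least $a_v$. She can gain only in $C$, which is relevant only if $v=L+1$, and there she gains at most $H^3\le a_{L+1}$.

\smallskip\noindent\emph{A large producer $i<m$, bidding $v$.}
She bids $v$ in $A_v$, in the profiles $B_{v,j}$ with $j\ne i$, and in one more profile. That profile is $C$ if $v=L+1$, and $B_{v-1,i}$ otherwise. In both cases its weight is at most $a_v/H^2$, so a deviation gains at most $a_v/H$ there.

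In the remaining profiles she earns $v$. A lower bid earns at most $v-1$ in each of them. So does a bid of at least $v+2$, which makes her last. Such deviations lose at least $a_v$. The bid $v+1$ gains at most $d_va_v$ in the profiles $B_{v,j}$. But it makes her last in $A_v$, where it loses
\[
(v-\rho(v+1))\,a_v=(d_v+1-\rho)\,a_v .
\]
Its net loss is at least $(1-\rho)a_v\ge a_v/H$. Hence no deviation is profitable.

\smallskip
So $\mu$ is a CE. In $A_{H-1}$ and in the profiles $B_{H-1,j}$, all bids are at least $H-1$. These profiles have weight at least $R$, while the total weight of the others is bounded by a function of $H$. For large $R$ we therefore have $p(\mu)\ge H-1-\varepsilon$ and $\smax\le1/m\le\varepsilon$.\qed

\section{Proof of Theorem~\ref{t:hedge}}\label{a:hedge}
We may assume that $\Phigh+2\le M$. Let $Q=\{j:c_j\le\Phigh\}$, which is nonempty. For $j\in Q$ the position $(\Phigh+1,j)$ is not open, and $N(\Phigh+1,j)\subseteq Q\setminus\{j\}$. Hence \emph{$Q$ covers the demand even after any one producer is removed}.

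Call a round \emph{regular} if nobody plays a trailing bid. Let $\eta$ be $1+\gamma T$ plus the number of irregular rounds, so that $\Ex[\eta]=O(1+\gamma T)$. For a position $z$, a \emph{$z$-round} is a round in which $z$ is pivotal. Fix any run. We show by downward induction on the positions $z=(t,k)$ with $t\ge\Phigh+2$ that there are $O(\eta)$ $z$-rounds. The number of positions depends only on the market, so this proves the theorem.

Assume that $O(\eta)$ rounds have their pivotal position after $z$. For $j\in Q$, let
\[
C_j=\{v>c_j:(v,j)\preceq z\},\qquad D_j=\{v:(v,j)\succ z\},\qquad V_j^*=\max_{v\in C_j}V_j(v).
\]
The set $C_j$ contains $\Phigh+1$. Its bids never yield negative utility, and in a $z$-round each of them would sell. So $V_j^*$ never decreases, and in every $z$-round it grows by at least $\kappa$, the smallest positive amount that the allocation rule can assign.

\paragraph{Step 1: at all times, $V_j(v)\le V_j^*+O(\eta)$ for $v\in D_j$.}
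Let $\Delta=\max_{v\in D_j}V_j(v)-V_j^*$. It starts at $0$ and grows by at most $M$ per round. Suppose that $\Delta>\gamma T$ at the start of a regular round. Bids of at most $c_j$ have $V_j\le0\le V_j^*$, so all bids outside $D_j$ are trailing, and $j$ bids in $D_j$. In this round $\Delta$ can grow only if some bid in $D_j$ would sell. In that case the producers at or before $z$ do not cover the demand, so the pivotal position is after $z$. Thus $\Delta$ grows from a value above $\gamma T$ in only $O(\eta)$ rounds, and the claim follows.

\paragraph{Step 2: eliminating the positions after $z$.}
Let $z_1\succ\dots\succ z_h$ be the positions after $z$ that belong to producers in $Q$. We show by induction on $i$ that, once $O(\eta)$ $z$-rounds have passed, none of $z_1,\dots,z_i$ is played in a regular round.

Let $z_i=(v,j)$, and suppose that this moment has been reached for $i-1$. From then on, in every regular round all of $Q\setminus\{j\}$ precedes $z_i$ and covers the demand. So $V_j(v)$ grows only in irregular rounds, by $O(\eta)$ in total. Meanwhile $V_j^*$ grows by $\kappa$ in each $z$-round. By Step~1, after $O(\eta)$ further $z$-rounds the bid $v$ is trailing for the rest of the run.

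Once all of $z_1,\dots,z_h$ are eliminated, the set $Q\setminus\{k\}$ precedes $z$ in every regular round, and $z$ does not sell. All further $z$-rounds are therefore irregular, and there are $O(\eta)$ $z$-rounds in total.\qed

\section{Proof of Theorem~\ref{t:cce}}\label{a:cce}
In every profile, exactly $M$ producers sell, each of them $1/M$.

\paragraph{Pay-as-Bid.}
Let $a=\lfloor e^{-d}M\rfloor-1\ge1$. Draw $X\in\{a,\dots,M\}$ with $\Pr[X\ge v]=a/v$ for $a\le v\le M$. A uniformly random set of $M$ producers bids $X-1$, and the others bid $X$. The unit price is
\[
\Ex[X]-1\ge a\sum_{v=a+1}^M\frac1v\ge a\ln\frac{M+1}{a+1}\ge ad\ge d(e^{-d}M-2).
\]
By symmetry, each producer earns at least $ad/(dM)=a/M$. A fixed bid $v$ sells only if $v\le X$, so it earns at most $v\Pr[X\ge v]/M\le a/M$. The distribution is therefore a CCE.

\paragraph{Pay-as-Clear.}
Consider any CCE, let $q$ be its random clearing price, and fix $1\le v<M$. Take a profile with $q>v$, and let one producer switch to the bid $v$. If she is one of the $M-1$ sellers who are not pivotal, she still earns $q/M$. If she is any of the more than $(d-1)M$ other producers, she now sells at a price of at least $v$ and earns at least $v/M$.

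The equilibrium utilities sum to $\Ex[q]$. Summing the equilibrium conditions over all producers gives
\[
\Ex[q]\ge\Ex\Big[\Big(\big(1-\tfrac1M\big)q+(d-1)v\Big)\mathbf 1[q>v]\Big].
\]
Since $q\le M$, this implies $(d-1)\,v\Pr[q>v]\le1+\Ex[q\,\mathbf 1[q\le v]]$. With $I(v)=1+\Ex[\min\{q,v\}]$, the last inequality reads $dv\Pr[q>v]\le I(v)$. Thus
\[
I(v+1)=I(v)+\Pr[q>v]\le I(v)\Big(1+\frac1{dv}\Big).
\]
As $I(1)\le2$, we conclude that $\Ex[q]\le I(M)\le2\exp\big((1+\ln M)/d\big)=2(eM)^{1/d}$.\qed

\end{document}
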